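# A short proof of the Defant–Pérez theorem on Hardy spaces of vector-valued Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Pérez proved that the Hardy spaces $\mathcal H_p(X)$ and $\mathcal H_p^+(X)$ of Dirichlet series coincide if and only if the Banach space $X$ has the analytic Radon–Nikodým property. We give a short proof that starts from the definition of this property and treats all $1\le p\le\infty$ at once. It uses only integration theory and the Poisson integral. In two supplements we reprove their description of $\mathcal H_p^+(X)$ by summing operators and confirm their conjecture on Hilbert's criterion.

## 1. The theorem and its history

Let $X$ be a complex Banach space and $1\le p\le\infty$. The space $X$ has the *analytic Radon–Nikodým property* (ARNP) if every bounded holomorphic $F:\mathbb D\to X$ has radial limits almost everywhere on $\mathbb T$.

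The groups $\mathbb T$ and $\Omega=\mathbb T^{\mathbb N}$ carry their Haar probability measures. Let $\Gamma$ be the set of finitely supported integer sequences, and $\Gamma_+$ the subset with nonnegative entries. The space $H_p(\Omega,X)$ consists of those $f$ in the Bochner space $L_p(\Omega,X)$ whose coefficients $\hat f(\alpha)=\int f(\omega)\omega^{-\alpha}\,d\omega$ vanish off $\Gamma_+$.

Let $\mathfrak p=(2,3,5,\dots)$. A *lift* of a Dirichlet series $D=\sum a_nn^{-s}$, $a_n\in X$, is a function $f\in H_1(\Omega,X)$ with $\hat f(\alpha)=a_{\mathfrak p^\alpha}$ for all $\alpha\in\Gamma_+$. It is unique if it exists. The two Hardy spaces are defined as follows.

- $D\in\mathcal H_p(X)$ if $D$ has a lift $f\in L_p(\Omega,X)$. Its norm is $\|D\|_p=\|f\|_p$.
- $D\in\mathcal H_p^+(X)$ if $D_\varepsilon=\sum a_nn^{-\varepsilon}n^{-s}$ belongs to $\mathcal H_p(X)$ for every $\varepsilon>0$, and $\|D\|_p^+=\sup_{\varepsilon>0}\|D_\varepsilon\|_p<\infty$.

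**Theorem A** (Defant–Pérez [7, Theorem 5.4]). *The following are equivalent.*

1. *$X$ has the ARNP.*
2. *$\mathcal H_p^+(X)=\mathcal H_p(X)$ for every $1\le p\le\infty$.*
3. *$\mathcal H_p^+(X)=\mathcal H_p(X)$ for some $1\le p\le\infty$.*

*In this case the norms agree.*

### Previous work

The proof in [7] has three parts.

- For $p<\infty$, it shows that $z\mapsto D_z$ is a bounded holomorphic $\mathcal H_p(X)$-valued function on a half-plane.
- It obtains boundary values of this function from Dowling's theorem [8] that $L_p(X)$ inherits the ARNP, together with nontangential convergence and the Cayley transform.
- To reach $p=\infty$, and to prove (3)⇒(1) for finite $p$, it represents $\mathcal H_p^+(X)$ by cone absolutely summing operators. This representation is proved using a quantitative form of Bohr's uniform convergence theorem.

These ideas are elaborated in the monograph [6, Chapters 23–24]. Carando, Defant, Marceca and Schoolmann [5] extend (1)⇒(2) to general Dirichlet series.

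For $X=\mathbb C$ the theorem is essentially the F. and M. Riesz theorem on $\Omega$, for which short proofs are known. Aleman, Olsen and Saksman [1] restrict functions to the discs
$$z\mapsto(z\omega_1,z^2\omega_2,z^3\omega_3,\dots)$$
and apply a maximal inequality. Brevig [3] instead integrates over slices the inequality $\|F_r-F_s\|_1^2\le4(\|F_s\|_1^2-\|F_r\|_1^2)$, where $r<s$ and $F_r(\zeta)=F(r\zeta)$. That inequality fails for vector-valued functions, already for $F(z)=(1,z)\in\ell_\infty^2$. The discs of [1] appear in the vector-valued setting in [2], where they are applied to functions already known to lie in $H_p(\Omega,X)$. The characterization of the ARNP is quoted there from [6].

### What is new

The contribution is the proof of Theorem A in Section 2. We use the discs of [1] to *construct* the lift. On these discs every power series with bounded coefficients converges absolutely, so no convergence theory for Dirichlet series is needed. The ARNP is applied to $X$ itself, and only along radii. Convergence is proved only in $L_1$, and Fatou's lemma then recovers the exponent $p$.

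This removes all three parts listed above, and no maximal inequality takes their place. The one-variable input, Lemma 1, is classical and is proved in full. The discs and the integration over slices are borrowed from [1] and [3]. I have not found this proof of Theorem A in the literature; my line-by-line comparison is with [7].

Sections 3 and 4 are supplements and play no role in the proof of Theorem A.

## 2. Proof of Theorem A

For $F:\mathbb D\to X$ write $F_r(\zeta)=F(r\zeta)$, $\zeta\in\mathbb T$. Let $P[g]$ denote the Poisson integral of a function $g$ on $\mathbb T$. We use two textbook facts, valid in every Banach space.

**(S)** *If $F$ is holomorphic, $q>0$ and $0<r<1$, then $\|F(rz)\|^q\le P[\|F_r(\cdot)\|^q](z)$ on $\mathbb D$. In particular $\|F_r\|_1$ increases with $r$.* This is the subharmonicity of $|x^*F|^q$, where $x^*$ is a norming functional for $F(rz)$.

**(F)** *If $g\in L_1(\mathbb T,X)$, then $P[g]$ has radial limit $g$ almost everywhere.* To see this, apply the scalar Fatou theorem to the right side of $\|P[g]-x\|\le P[\|g(\cdot)-x\|]$, for $x$ in a countable dense subset of the essential range of $g$.

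**Lemma 1** (see Bukhvalov–Danilevich [4]). *Let $X$ have the ARNP, and let $F:\mathbb D\to X$ be holomorphic with $\sup_r\|F_r\|_1<\infty$. Then $F_r$ converges in $L_1(\mathbb T,X)$ as $r\to1$.*

*Proof.* The functions $\|F_r(\cdot)\|^{1/2}$ are bounded in $L_2(\mathbb T)$, so along some sequence $r\to1$ they converge weakly to some $u\ge0$. By (S), $\|F\|^{1/2}\le P[u]$ on $\mathbb D$. The function
$$h(z)=1+\hat u(0)+2\sum_{k\ge1}\hat u(k)z^k$$
has real part $1+P[u]$. Hence $G=F/h^2$ is holomorphic and bounded by $1$. By the ARNP, $G_r$ converges almost everywhere to some $g$. By Parseval's identity $h_r$ converges in $L_2$, so $h_r^2$ converges in $L_1$ to some $v$. By dominated convergence,
$$\|F_r-vg\|_1\le\|h_r^2-v\|_1+\|v\,(G_r-g)\|_1\longrightarrow0.\qquad\square$$

For $\alpha\in\Gamma$ put $w(\alpha)=\sum_j j|\alpha_j|$. For $0<r<1$,
$$\sum_{\alpha\in\Gamma}r^{w(\alpha)}=\prod_{j\ge1}\frac{1+r^j}{1-r^j}<\infty. \tag{2.1}$$
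Therefore the product of Poisson kernels
$$K_r(\omega)=\sum_{\alpha\in\Gamma}r^{w(\alpha)}\omega^\alpha=\prod_{j\ge1}\frac{1-r^{2j}}{|1-r^j\omega_j|^2}$$
is continuous and nonnegative, with integral $1$. So convolution with $K_r$ is a contraction on $L_p(\Omega,X)$.

**Lemma 2.** *Let $X$ have the ARNP and $1\le p\le\infty$. Suppose that $g_m\in H_p(\Omega,X)$, $\|g_m\|_p\le M$, and $\hat g_m(\alpha)\to c_\alpha$ in $X$ for each $\alpha\in\Gamma_+$. Then there is $f\in H_p(\Omega,X)$ with $\|f\|_p\le M$ and $\hat f(\alpha)=c_\alpha$ for all $\alpha\in\Gamma_+$.*

*Proof.* All $\hat g_m(\alpha)$ and $c_\alpha$ have norm at most $M$. By (2.1), the series
$$F^\omega(z)=\sum_{\alpha\in\Gamma_+}c_\alpha\,\omega^\alpha z^{w(\alpha)}$$
converges absolutely and uniformly for $\omega\in\Omega$ and $|z|\le r<1$. Its sum is jointly continuous, and holomorphic in $z\in\mathbb D$. Put $f_r(\omega)=F^\omega(r)$. Again by (2.1),
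$$(K_r*g_m)(\omega)=\sum_{\alpha\in\Gamma_+}\hat g_m(\alpha)\,\omega^\alpha r^{w(\alpha)}\longrightarrow f_r(\omega)$$
uniformly on $\Omega$ as $m\to\infty$. Hence $\|f_r\|_1\le\|f_r\|_p\le M$.

For $\zeta\in\mathbb T$ we have $F^\omega(r\zeta)=f_r(\zeta\omega_1,\zeta^2\omega_2,\dots)$. Fubini's theorem and the translation invariance of Haar measure give
$$\int_\Omega\|F^\omega_r\|_{L_1(\mathbb T,X)}\,d\omega=\|f_r\|_1\le M, \tag{2.2}$$
$$\int_\Omega\|F^\omega_r-F^\omega_s\|_{L_1(\mathbb T,X)}\,d\omega=\|f_r-f_s\|_1. \tag{2.3}$$

By (S), (2.2) and monotone convergence, $N(\omega)=\sup_r\|F_r^\omega\|_{L_1(\mathbb T,X)}$ is integrable. Thus Lemma 1 applies to $F^\omega$ for almost every $\omega$. The integrand in (2.3) therefore tends to $0$ almost everywhere as $r,s\to1$, and it is at most $2N$. By dominated convergence, $(f_r)$ is Cauchy in $L_1(\Omega,X)$.

Its limit $f$ has coefficients $\lim_{r\to1}r^{w(\alpha)}c_\alpha=c_\alpha$ on $\Gamma_+$, and $0$ elsewhere. Some sequence $f_{r_n}$ converges to $f$ almost everywhere. This gives $\|f\|_p\le M$, by Fatou's lemma if $p<\infty$ and directly if $p=\infty$. $\square$

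*Proof of Theorem A.* **(1)⇒(2).** Let $D\in\mathcal H_p^+(X)$. Lemma 2, applied to the lifts $g_m$ of $D_{1/m}$, gives $D\in\mathcal H_p(X)$ and $\|D\|_p\le\|D\|_p^+$.

The reverse inclusion holds for every $X$, by the usual Poisson average. For $k\in L_1(\mathbb R)$ and $f\in L_p(\Omega,X)$ put
$$S_kf(\omega)=\int_{\mathbb R}k(t)\,f(2^{-it}\omega_1,3^{-it}\omega_2,5^{-it}\omega_3,\dots)\,dt .$$
With $\hat k(x)=\int k(t)e^{-itx}dt$, Minkowski's inequality and Fubini's theorem give
$$\|S_kf\|_p\le\|k\|_1\|f\|_p,\qquad \widehat{S_kf}(\alpha)=\hat k(\log\mathfrak p^\alpha)\,\hat f(\alpha). \tag{2.4}$$
The kernel $k_\varepsilon(t)=\varepsilon/(\pi(\varepsilon^2+t^2))$ has $\|k_\varepsilon\|_1=1$ and $\hat k_\varepsilon(\log n)=n^{-\varepsilon}$. So if $f$ lifts $D$, then $S_{k_\varepsilon}f$ lifts $D_\varepsilon$, and $\|D\|_p^+\le\|D\|_p$.

**(2)⇒(3)** is trivial.

**(3)⇒(1).** As in [7], let $F(z)=\sum_{j\ge0}x_jz^j$ be bounded and holomorphic on $\mathbb D$, and put $D=\sum_jx_j(2^j)^{-s}$. The function $\omega\mapsto F(2^{-\varepsilon}\omega_1)$ lifts $D_\varepsilon$, so $D\in\mathcal H_p^+(X)$. By (3), $D$ has a lift $f$. Integrating $f$ over $\omega_2,\omega_3,\dots$ gives $g\in L_1(\mathbb T,X)$ with $\hat g(j)=x_j$ for $j\ge0$ and $\hat g(j)=0$ for $j<0$. Thus $F=P[g]$, which has radial limits almost everywhere by (F). $\square$

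This completes the proof of the main theorem.

**Remark.** Lemma 2 also gives the vector-valued F. and M. Riesz theorem of [7]. Let $X$ have the ARNP, and let $\mu$ be an $X$-valued Borel measure of bounded variation on $\Omega$ with $\hat\mu=0$ off $\Gamma_+$. Apply the lemma with $p=1$, $M=|\mu|(\Omega)$ and $g_m=K_{r_m}*\mu$, where $r_m\to1$. It gives $f\in H_1(\Omega,X)$ with $\hat f=\hat\mu$, so $d\mu=f\,d\omega$.

## 3. Supplement: the operator representation

The same two kernels give a short proof of the representation theorem of [7], without Bohr's theorem or estimates for partial sums.

Let $1/p+1/q=1$. Put $E=L_q(\Omega)$ if $p>1$ and $E=C(\Omega)$ if $p=1$. A bounded operator $T:E\to X$ is *cone absolutely summing* if there is $C$ such that
$$\sum_i\|T\psi_i\|\le C\,\Big\|\sum_i\psi_i\Big\|_E$$
for all finite families $\psi_i\ge0$ in $E$. The least such $C$ is $\|T\|_\Lambda$. This agrees with the definition in [7], because for $\psi_i\ge0$
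$$\sup_{\|\xi\|_{E^*}\le1}\sum_i|\xi(\psi_i)|=\sup_{|\theta_i|=1}\Big\|\sum_i\theta_i\psi_i\Big\|_E=\Big\|\sum_i\psi_i\Big\|_E.$$
Let $\Lambda^+(E,X)$ be the space of such $T$ with $T(\omega^{-\alpha})=0$ for $\alpha\notin\Gamma_+$.

**Theorem B** ([7, Theorem 4.2]). *For every $X$ and $1\le p\le\infty$, the rule $a_{\mathfrak p^\alpha}=T(\omega^{-\alpha})$ defines an isometry $T\mapsto D$ of $\Lambda^+(E,X)$ onto $\mathcal H_p^+(X)$.*

*Proof.* Trigonometric polynomials are dense in $E$, so $D$ determines $T$.

Given $D\in\mathcal H_p^+(X)$, let $g_\varepsilon$ lift $D_\varepsilon$, and put $T_\varepsilon\psi=\int\psi g_\varepsilon$. Hölder's inequality gives $\|T_\varepsilon\|\le\|D\|_p^+$ and $\|T_\varepsilon\|_\Lambda\le\|D\|_p^+$. As $\varepsilon\to0$, these operators converge on trigonometric polynomials, hence pointwise on $E$. The limit $T\in\Lambda^+(E,X)$ corresponds to $D$, and $\|T\|_\Lambda\le\|D\|_p^+$.

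Conversely, let $T\in\Lambda^+(E,X)$. The coefficients $c_\alpha=T(\omega^{-\alpha})$ are bounded. By (2.1), $f_r=\sum_{\Gamma_+}c_\alpha r^{w(\alpha)}\omega^\alpha$ is continuous, and termwise integration gives $\int\psi f_r=T(K_r*\psi)$ for bounded measurable $\psi$. For continuous $\psi\ge0$ and a finite Borel partition $(A_i)$ of $\Omega$, it follows that
$$\sum_i\Big\|\int_{A_i}\psi f_r\Big\|=\sum_i\|T(K_r*(1_{A_i}\psi))\|\le\|T\|_\Lambda\|K_r*\psi\|_E\le\|T\|_\Lambda\|\psi\|_E.$$
Letting the mesh tend to zero gives $\int\psi\,\|f_r(\cdot)\|\le\|T\|_\Lambda\|\psi\|_E$. By scalar duality, $\|f_r\|_p\le\|T\|_\Lambda$.

If $\hat k$ has compact support, then
$$S_kf_r=\sum_{\alpha\in\Gamma_+}\hat k(\log\mathfrak p^\alpha)\,c_\alpha r^{w(\alpha)}\omega^\alpha$$
is a sum over a fixed finite set, so it converges in $L_p$ as $r\to1$. Such $k$ are dense in $L_1(\mathbb R)$ by Fejér summation. Also $\|S_kf_r\|_p\le\|k\|_1\|T\|_\Lambda$ by (2.4). Hence $S_kf_r$ converges in $L_p$ for every $k\in L_1(\mathbb R)$. For $k=k_\varepsilon$ the limit lifts $D_\varepsilon$ and has norm at most $\|T\|_\Lambda$. Thus $D\in\mathcal H_p^+(X)$ and $\|D\|_p^+\le\|T\|_\Lambda$. $\square$

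## 4. Supplement: Hilbert's criterion characterizes the ARNP

Say that *Hilbert's criterion* holds for $(X,p)$ if the following is true for every family $(c_\alpha)_{\alpha\in\Gamma_+}$ in $X$:

> If there are $f_m\in H_p(\mathbb T^m,X)$ with $\sup_m\|f_m\|_p<\infty$ and $\hat f_m(\alpha)=c_\alpha$ for $\alpha\in\mathbb N_0^m$, then there is $f\in H_p(\Omega,X)$ with $\hat f(\alpha)=c_\alpha$ for all $\alpha\in\Gamma_+$.

Defant and Pérez show that the ARNP implies this criterion, and they conjecture the converse [7, Proposition 7.4 and Remark 7.5]. Our proof of the converse is in the spirit of the martingale characterizations of the ARNP by Edgar [9] and Garling [10]. Their martingales need only be analytic in the newest variable, whereas here they must be analytic in every variable.

**Theorem C.** *For each $1\le p\le\infty$, Hilbert's criterion holds for $(X,p)$ if and only if $X$ has the ARNP.*

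*Proof.* If $X$ has the ARNP, apply Lemma 2 with $g_m=f_m$.

For the converse, put $b_\lambda(z)=\lambda(2z+1)/(2+z)$. For $m\ge2$ and $|\omega_j|\le1$ define
$$\psi_m=b_{\omega_2}\circ\dots\circ b_{\omega_m}(0).$$
This function of $(\omega_2,\dots,\omega_m)$ is continuous on the closed polydisc and holomorphic inside, and it takes values in a compact subset of $\mathbb D$. Moreover $\psi_{m+1}=\psi_m$ when $\omega_{m+1}=0$. By the mean value property, $(\psi_m)$ is a bounded scalar martingale on $\Omega$. So it converges almost everywhere to some $\psi$.

For $\omega\in\Omega$, the map $B=b_{\omega_2}\circ\dots\circ b_{\omega_m}$ is an automorphism of $\mathbb D$, with $\psi_m=B(0)$ and $\psi_{m+1}=B(\omega_{m+1}/2)$. Invariance of the pseudohyperbolic distance gives
$$|\psi_{m+1}-\psi_m|=\tfrac12\,|1-\overline{\psi_m}\,\psi_{m+1}|.$$
Letting $m\to\infty$ shows that $|\psi|=1$ almost everywhere.

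Now let $F(z)=\sum x_jz^j$ be bounded and holomorphic on $\mathbb D$, and put $f_m=F(\omega_1\psi_m)$. These functions are uniformly bounded, continuous on $\overline{\mathbb D}^m$ and holomorphic inside. Their coefficients are consistent, since $f_{m+1}=f_m$ when $\omega_{m+1}=0$. Let $f$ be given by Hilbert's criterion. Comparing coefficients shows that $f_m$ is the conditional expectation of $f$ given $\omega_1,\dots,\omega_m$. Hence $f_m\to f$ in $L_1(\Omega,X)$.

By Fubini's theorem, after passing to a subsequence we can fix $\omega'=(\omega_2,\omega_3,\dots)$ such that $\psi_m(\omega')\to\lambda\in\mathbb T$ and $f_m(\cdot,\omega')$ converges in $L_1(\mathbb T,X)$ to some $g$. Then $\hat g(j)=\lambda^jx_j$ for $j\ge0$ and $\hat g(j)=0$ for $j<0$. So $F(\lambda z)=P[g](z)$, and $F$ has radial limits almost everywhere by (F). $\square$
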